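\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\red}{\mathrm{red}}

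\begin{document}
\title{Bertini's theorem for $F$--nilpotent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bertini theorem, $F$-nilpotent, unit $F$-modules, minimal extension}
\subjclass[2020]{13A35, 14B05, 14B15}

\begin{abstract}
We prove that a general hyperplane section of an $F$--nilpotent variety is
$F$--nilpotent. The same holds for the general fiber of an arbitrary morphism,
with no separability hypothesis. The corresponding statements for
$F$--rational and $F$--injective singularities are known to be false. Our
results follow from a generic base change theorem for minimal extensions of
unit $F$--modules. We also obtain a sharp bound for the size of the set of bad
hyperplane sections, and a Bertini theorem for simple unit $F$--modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^r$ be a quasi-projective variety over an algebraically
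closed field $k$. In characteristic zero, if $X$ has rational singularities,
then so do a general hyperplane section of $X$ and a general fiber of any
morphism from $X$. One sees this by applying generic smoothness to a
resolution. In the same spirit, the intersection homology $D$--module of $X$
restricts to that of a general hyperplane section, since a general hyperplane
is non-characteristic for it.

In characteristic $p>0$ generic smoothness fails, and Bertini theorems for the
singularities defined by Frobenius are delicate. Schwede and Zhang \cite{SZ}
proved that $F$--purity and strong $F$--regularity pass to a general
hyperplane section, and that $F$--injectivity does not. Bydlon \cite{Byd}
showed that test ideals need not restrict to test ideals. For
$F$--rationality, De Stefani, Polstra and Simpson \cite{DPS} obtained a Bertini
theorem when $X$ is also $F$--pure, and Polstra and Simpson \cite{PS} recently
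showed that it is false in general.

This paper treats $F$--nilpotent singularities, for which, to our knowledge,
the problem has remained open. They were introduced by Blickle and Bondu
\cite{BB} and by Srinivas and Takagi \cite{ST}; see \cite{MM} for a survey. A
local ring is $F$--nilpotent if the obstructions to its $F$--rationality are
killed by a power of Frobenius. For a variety this means that the constant
\'etale sheaf $\FF_p$ is, up to shift, the intersection complex \cite{BBLSZ}.
Write $\Sigma(X)$ for the set of points at which $X$ is not $F$--nilpotent. We
show that this set behaves as the singular locus does in characteristic zero.

\begin{theorem*}
Let $X$ be a scheme of finite type over an algebraically closed field of
characteristic $p>0$, and let $\varphi\colon X\to\PP^r$ be any morphism. Then
\[
   \Sigma(\varphi^{-1}H)=\Sigma(X)\cap\varphi^{-1}H
\]
for a general hyperplane $H$. In particular, if $X$ is $F$--nilpotent, then so
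is $\varphi^{-1}H$.
\end{theorem*}

The morphism $\varphi$ may be inseparable. In this generality even smoothness
is not inherited by $\varphi^{-1}H$. The theorem follows from a substitute for
generic smoothness, proved in full as Theorem~\ref{thm.fibers}.

\begin{theorem*}
Let $X\to S$ be any morphism from $X$ to a variety $S$. Then
$\Sigma(X_s)=\Sigma(X)\cap X_s$ for a general closed point $s\in S$.
\end{theorem*}

\begin{proof}[Outline of proof]
Suppose that $X$ has pure codimension $c$ in $\Aff^n\times S=\Spec R$, with
ideal $I$. By results of Lyubeznik \cite{Lyu06} and Blickle \cite{Bli04},
$\Sigma(X)$ is the union of the supports of $H^c_I(R)/\Ll$ and of the
$H^j_I(R)$ with $j\neq c$, where $\Ll$ is the intersection homology module.
These supports commute with passage to a general fiber by generic flatness.
What has to be shown is that $\Ll_s$ is the intersection homology module of
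$X_s$, that is, that it acquires no quotient supported on the singular locus.
We first check this over the perfect closure of $k(S)$. There the minimal root
turns it into finitely many identities involving the Cartier operator. Over
perfect base rings this operator commutes with every base change, so the
identities specialize.
\end{proof}

The argument applies to any finitely generated unit $R[F]$--module, and shows
that minimal extension commutes with generic base change
(Theorem~\ref{thm.gbc}). It has two further consequences which, in
characteristic zero, one would draw from the characteristic variety.

\begin{theorem*}
\begin{enumerate}
\item If $X\subseteq\PP^r$ is $F$--nilpotent, then the pairs $(x,H)$ with
$x\in\Sigma(X\cap H)$ form a constructible set of dimension at most $r-1$.
\item A simple finitely generated unit $F$--module on $\Aff^n$ whose support
has dimension at least two stays simple on a general hyperplane.
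\end{enumerate}
\end{theorem*}

Deducing a Bertini theorem from a statement about general fibers is the method
of Cumino, Greco and Manaresi \cite{CGM}. Controlling Frobenius along the
fibers by a purely inseparable extension of the base is an idea we take from
\cite{SZ} and from Patakfalvi, Schwede and Zhang \cite{PSZ}, whose relative
test ideals and test modules are the closest earlier work. Working with unit
modules lets us avoid all hypotheses on the fibers, which may be nonreduced
and need not be Cohen--Macaulay.

Section~\ref{sec.unit} collects what we need about unit $R[F]$--modules and
proves the criterion for minimal extensions on which everything rests.
Section~\ref{sec.nil} recalls $F$--nilpotence and describes $\Sigma(X)$ by
local cohomology. The theorems above are proved in Section~\ref{sec.main}. We
end with a short comparison with families over $\ZZ$, where we observe that
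the non-nilpotence conjecture of \cite{ST} is equivalent to the weak
ordinarity conjecture of \cite{MS}.

\section{Background on unit $R[F]$--modules}\label{sec.unit}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. A
variety is an integral separated scheme of finite type over $k$. A statement
holds for \emph{general} $s\in S$ if it holds for all closed points of a dense
open subset of $S$.

Let $R$ be an $\FF_p$--algebra, and let $F^*$ denote extension of scalars
along its Frobenius map.

\begin{defn}
A \emph{unit $R[F]$--module} is an $R$--module $\Mm$ with an additive map
$F\colon\Mm\to\Mm$ such that $F(am)=a^pF(m)$, and such that the induced
$R$--linear map $F^*\Mm\to\Mm$ is bijective.
\end{defn}

For an $R$--submodule $M\subseteq\Mm$ we write $F^e(M)$ for the $R$--span of
the elements $F^e(m)$ with $m\in M$. We say that $M$ \emph{generates} $\Mm$ if
$\Mm=\sum_{e\geq0}F^e(M)$. The unit module $\Mm$ is \emph{finitely generated}
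if some finite $R$--submodule $M$ generates it. Such an $M$ is a \emph{root}
if in addition $M\subseteq F(M)$. If $M$ generates $\Mm$, then
$\Supp\Mm=\Supp M$, because $F^e(M)$ is a quotient of $F^{e*}M$.

If $R$ is regular, then $F^*$ is exact, so that $F^e(M)\cong F^{e*}M$. In this
case any finite $R$--submodule $N\subseteq\Mm$ with $N\subseteq F(N)$ is a
root of the unit submodule $\bigcup_eF^e(N)$. We use the following results.

\begin{theorem}\label{thm.facts}
Let $R$ be a regular ring of finite type over an $F$--finite field.
\begin{enumerate}
\item \textup{(\cite[Section 2]{Lyu97})} Finitely generated unit
$R[F]$--modules have roots. They form an abelian category, closed under unit
submodules and under $\Mm\mapsto\Mm_g$ for $g\in R$, which contains all the
local cohomology modules $H^j_I(R)$.
\item \textup{(\cite[Theorem 3.2]{Lyu97})} Every object of this category has
finite length.
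\item \textup{(\cite{Bli08})} Every object has a \emph{minimal root}, that
is, a root contained in all other roots.
\end{enumerate}
\end{theorem}

\subsection{Base change}
For any ring map $R\to R'$, the module $R'\otimes_R\Mm$ is a unit
$R'[F]$--module, with $F(a\otimes m)=a^p\otimes F(m)$. If $M$ generates $\Mm$,
then the image of $R'\otimes_RM$ generates $R'\otimes_R\Mm$.

We will mostly have $R=B[x]=B[x_1,\dots,x_n]$. For a $B$--algebra $B'$ we then
write $\Mm_{B'}=B'\otimes_B\Mm$, which is a unit module over $B'[x]$. If $B'$
is the residue field of a point $s$, we write $R_s$ and $\Mm_s$. The next lemma
is generic flatness for unit modules; for part (3) compare \cite{Smi}.

\begin{lem}\label{lem.flat}
Let $S=\Spec B$ be a smooth affine variety and $R=B[x]$. Each of the following
holds for general $s\in S$.
\begin{enumerate}
\item A given short exact sequence of finitely generated unit $R[F]$--modules
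stays exact over $R_s$.
\item For a given finitely generated unit module $\Mm$, one has
$\Supp\Mm_s=\Supp\Mm\cap\Spec R_s$.
\item For a given ideal $I$, one has $H^j_I(R)_s\cong H^j_{IR_s}(R_s)$ as unit
modules, for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The Frobenius of $R$ is the composition of the Frobenius on coefficients with
the finite free $B$--algebra map $x_i\mapsto x_i^p$. Hence, as a $B$--module,
$F^*N$ is a direct sum of copies of $B\otimes_{F,B}N$. In particular $F^*$
preserves flatness over $B$.

Let $M$ be a root of $\Mm$. After shrinking $S$, the finite $R$--modules $M$
and $F(M)/M$ are $B$--flat. Then so are all the modules
\[
   F^{e+1}(M)/F^e(M)\cong F^{e*}\bigl(F(M)/M\bigr).
\]
It follows that $\Mm$ and $\Mm/M$ are $B$--flat. This gives (1). It also shows
that $M_s$ embeds into $\Mm_s$. As $M_s$ generates $\Mm_s$, we get (2).
Finally, after shrinking $S$, the \v{C}ech complex on generators of $I$ is a
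bounded complex of flat $B$--modules with flat cohomology. Its cohomology
therefore commutes with base change, compatibly with Frobenius. This is (3).
\end{proof}

\subsection{Minimal extensions}
In this subsection $R$ is as in Theorem~\ref{thm.facts}. We make the following
definition also over localizations of $R$.

\begin{defn}\label{def.min}
Let $g\in R$. A finitely generated unit $R[F]$--module $\Mm$ is \emph{minimal
along $g$} if
\begin{enumerate}
\item[(a)] $g$ is a nonzerodivisor on $\Mm$, and
\item[(b)] every unit quotient $\Nn$ of $\Mm$ with $\Nn_g=0$ is zero.
\end{enumerate}
\end{defn}

In other words, $\Mm$ is the minimal (or intermediate) extension of $\Mm_g$.

\begin{lem}\label{lem.min}
\begin{enumerate}
\item Each of \textup{(a)} and \textup{(b)} is preserved by localization.
\item If $g$ is a nonzerodivisor on a finitely generated unit module $\Hh$,
then $\Hh$ has a unique unit submodule $\Ll$ which is minimal along $g$ and
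satisfies $\Ll_g=\Hh_g$. The uniqueness holds over any localization of $R$.
\item If $\Mm$ is minimal along $g$ and $\Mm_g$ is a simple unit
$R_g[F]$--module, then $\Mm$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear for (a). Let $\Nn$ be a unit quotient of a localization of
$\Mm$, with $\Nn_g=0$. Since $F^*$ commutes with localization, $\Nn$ is also
unit over $R$. Since $F^*$ is exact, the image of $\Mm$ in $\Nn$ is a unit
quotient of $\Mm$. This image is zero by (b), and it spans $\Nn$.

(2) By finite length, there is a minimal element $\Ll$ among the unit
submodules of $\Hh$ with localization $\Hh_g$. It satisfies (a) and (b). If
$\Ll'$ is another submodule as in the statement, then $\Ll\to\Hh/\Ll'$ is zero
by (b). So $\Ll\subseteq\Ll'$, and equality follows by symmetry.

(3) A nonzero unit submodule $\Nn\subseteq\Mm$ has $\Nn_g\neq0$ by (a). Hence
$\Nn_g=\Mm_g$, and $\Nn=\Mm$ by (b).
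\end{proof}

Condition (b) is insensitive to purely inseparable extensions of the ground
field.

\begin{lem}\label{lem.insep}
Let $K$ be an $F$--finite field with perfect closure $\Omega$. If a finitely
generated unit module $\Mm$ over $K[x]$ satisfies \textup{(b)}, then so does
$\Mm_\Omega$.
\end{lem}

\begin{proof}
Let $\Kk\subseteq\Mm_\Omega$ be a unit submodule with
$(\Mm_\Omega/\Kk)_g=0$. Choose a root $N$ of $\Kk$, spanned by
$n_1,\dots,n_l$. These elements lie in $K^{1/p^e}\otimes_K\Mm$ for some $e$,
and then $F^e(n_i)\in\Mm$. Let $N'\subseteq\Mm$ be the $K[x]$--span of the
$F^e(n_i)$. Then $\Omega\otimes_KN'=F^e(N)$ is again a root of $\Kk$. By
faithful flatness $N'\subseteq F(N')$. So $N'$ is a root of a unit submodule
$\Kk'\subseteq\Mm$, and $\Kk'_\Omega=\Kk$. By faithful flatness again,
$(\Mm/\Kk')_g=0$. Hence $\Kk'=\Mm$ and $\Kk=\Mm_\Omega$.
\end{proof}

\subsection{The Cartier operator over a perfect base}
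Let $B$ be a perfect $\FF_p$--algebra, not necessarily noetherian. Let $R=B[x]$
and let $\Mm$ be a unit $R[F]$--module. The monomials $x^\alpha$ with
$\alpha\in\{0,\dots,p-1\}^n$ form a basis of $R$ over $R^p$. Therefore every
$m\in\Mm$ can be written in exactly one way as
\begin{equation}\label{eq.expand}
   m=\sum_\alpha x^\alpha F(m_\alpha),\qquad m_\alpha\in\Mm.
\end{equation}
Put $\nu=(p-1,\dots,p-1)$ and define the \emph{Cartier operator}
$C\colon\Mm\to\Mm$ by $C(m)=m_\nu$. It is additive, and
\[
   C(a^pm)=aC(m),\qquad m_\alpha=C(x^{\nu-\alpha}m).
\]
Consequently $C(N)$ is an $R$--submodule whenever $N$ is. For two
$R$--submodules $N$ and $N'$ we have
\begin{equation}\label{eq.adj}
   N\subseteq F(N')\quad\Longleftrightarrow\quad C(N)\subseteq N'.
\end{equation}
By the uniqueness in \eqref{eq.expand}, $C$ commutes with morphisms of unit
modules. For the same reason it commutes with the natural map
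$\Mm\to\Mm_{B'}$ for \emph{every} homomorphism $B\to B'$ of perfect rings,
flat or not.

Condition (b) involves all quotients of $\Mm$. The next proposition replaces
it by finitely many equations. It is a form of the description of a test
module by means of a test element, cf.\ \cite{Bli13}.

\begin{prop}\label{prop.crit}
Let $R=\kappa[x]$ for a perfect field $\kappa$, let $g\in R$, and let $\Mm$ be
a finitely generated unit $R[F]$--module. Then $\Mm$ satisfies \textup{(b)} if
and only if it is generated by a finite $R$--submodule $M$ such that, for some
$e\geq1$,
\begin{equation}\label{eq.cert}
   M\subseteq\sum_{j=1}^eC^j(gM).
\end{equation}
\end{prop}

\begin{proof}
Assume (b), and let $M$ be the minimal root of $\Mm$. By \eqref{eq.adj} we
have $C(M)\subseteq M$. So
\[
   M'=\sum_{j\geq1}C^j(gM)
\]
is a submodule of $M$, and finitely many of the summands suffice. Since
$C(M')\subseteq M'$, we have $M'\subseteq F(M')$. Thus $M'$ is a root of a
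unit submodule $\Mm'\subseteq\Mm$. Moreover
$gM\subseteq F(M')\subseteq\Mm'$, again by \eqref{eq.adj}. It follows that
$g^{p^i}F^i(M)\subseteq\Mm'$ for all $i$, so $(\Mm/\Mm')_g=0$. Now (b) gives
$\Mm'=\Mm$. Hence $M'$ is a root of $\Mm$, and $M'=M$ by minimality.

Conversely, assume \eqref{eq.cert}. We claim that for every $a\geq1$
\begin{equation}\label{eq.iter}
   M\subseteq\sum_{j\geq1}C^j(g^aM).
\end{equation}
For $a=1$ this is the assumption. The step from $a$ to $a+1$ follows from
\[
   g^aM\subseteq\sum_{i\geq1}g^aC^i(gM)
   =\sum_{i\geq1}C^i(g^{ap^i+1}M)\subseteq\sum_{i\geq1}C^i(g^{a+1}M).
\]
Let $\Nn$ be a unit quotient of $\Mm$ with $\Nn_g=0$, and let $N$ be the image
of $M$ in $\Nn$. As $N$ is finite over $R$, we have $g^aN=0$ for some $a$.
Then $N=0$ by \eqref{eq.iter}. Since $N$ generates $\Nn$, we get $\Nn=0$.
\end{proof}

The second half of the proof does not need $M$ to be a root, let alone the
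minimal one. This is what allows us to specialize \eqref{eq.cert}.

\section{Brief review of $F$--nilpotence}\label{sec.nil}

Let $(A,\mm)$ be an $F$--finite noetherian local ring of dimension $d$.
Frobenius acts on each $H^i_\mm(A)$. The \emph{tight closure of zero}
$0^*\subseteq H^d_\mm(A)$ consists of the classes $\eta$ for which there is an
$a\in A$, outside every minimal prime, with $aF^e(\eta)=0$ for all $e\gg0$.

\begin{defn}
The ring $A$ is \emph{$F$--nilpotent} if a power of Frobenius kills $0^*$ and
kills $H^i_\mm(A)$ for every $i<d$. For a scheme $X$ of finite type over $k$,
let $\Sigma(X)$ be the set of points whose local ring is not $F$--nilpotent.
We call $X$ \emph{$F$--nilpotent} if $\Sigma(X)$ is empty.
\end{defn}

The ring $A$ is $F$--nilpotent if and only if $A_{\red}$ is. It is
$F$--rational if and only if it is both $F$--nilpotent and $F$--injective. For
these facts see \cite{ST,PQ}. The link with unit modules is the following.

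\begin{theorem}\label{thm.dict}
Let $A=R/I$, where $R$ is an $F$--finite regular local ring of dimension $n$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Lyu06})} A power of Frobenius kills
$H^i_\mm(A)$ if and only if $H^{n-i}_I(R)=0$.
\item \textup{(\cite[Section 4]{Bli04})} Suppose that $A$ is reduced and
equidimensional of codimension $c$. Let $\Ll(A,R)$ be the sum of the simple
unit submodules of $H^c_I(R)$. Then $\Ll(A,R)_g=H^c_I(R)_g$ whenever $A_g$ is
regular. Moreover, a power of Frobenius kills $0^*$ if and only if
$\Ll(A,R)=H^c_I(R)$.
\end{enumerate}
\end{theorem}

The last assertion is stated in \cite{Bli04} for domains. Its proof there has
two ingredients. One is that, for complete $R$, the module $\Ll(A,R)$ is dual
to $H^d_\mm(A)/0^*$; this is proved for equidimensional $A$. The other is that
$\Ll(A,R)$ commutes with completion. This extends from domains to our case,
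because $\Ll(A,R)$ is the direct sum of the $\Ll(R/P,R)$ over the minimal
primes $P$ of $I$.

By (1), an $F$--nilpotent ring $R/I$ is equidimensional. Indeed, a minimal
prime of $I$ of height $j$ lies in the support of $H^j_I(R)$.

\begin{prop}\label{prop.locus}
Let $\Spec R$ be a smooth affine variety, and let $X=\Spec R/I$ have pure
codimension $c$. Let $g\in R$ vanish on no component of $X$, and suppose that
$X_{\red}$ is smooth where $g\neq0$. Then $H^c_I(R)$ has a unique unit
submodule $\Ll$ which is minimal along $g$ and satisfies $\Ll_g=H^c_I(R)_g$.
Furthermore,
\begin{equation}\label{eq.locus}
   \Sigma(X)=\Supp\bigl(H^c_I(R)/\Ll\bigr)\ \cup\
   \bigcup_{j\neq c}\Supp H^j_I(R).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $X$ is reduced. The $g$--power torsion of $H^c_I(R)$ is
$H^c_{I+(g)}(R)$, which vanishes because $I+(g)$ has height greater than $c$.
So $\Ll$ exists and is unique by Lemma~\ref{lem.min}(2).

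Let $P\in X$ and $A=R_P/I_P$. The unit module $\Ll(A,R_P)$ is semisimple. Each
of its unit quotients is therefore isomorphic to a submodule of $H^c_I(R)_P$,
and has no $g$--torsion. Thus $\Ll(A,R_P)$ is minimal along $g$. By
Theorem~\ref{thm.dict}(2) it agrees with $H^c_I(R)_P$ after inverting $g$.
Parts (1) and (2) of Lemma~\ref{lem.min} give $\Ll_P=\Ll(A,R_P)$. Now
\eqref{eq.locus} follows from Theorem~\ref{thm.dict}.
\end{proof}

The proof shows that $\Ll$ does not depend on $g$. It is the
\emph{intersection homology module} of $X$ in $\Spec R$. We also recover the
fact, proved in \cite{KMPS}, that $\Sigma(X)$ is closed for every $X$ of finite
type over $k$. Indeed, it contains the closed set where components of
different dimensions meet, and elsewhere it is locally given by
\eqref{eq.locus}.

\section{The Bertini theorem}\label{sec.main}

We begin with the base change theorem from which the other results follow.

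\begin{theorem}\label{thm.gbc}
Let $S=\Spec B$ be a smooth affine variety and $R=B[x_1,\dots,x_n]$. Let $\Mm$
be a finitely generated unit $R[F]$--module which is minimal along $g\in R$.
Then, for general $s\in S$, the module $\Mm_s$ is minimal along the image of
$g$ in $R_s$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem.flat}(1) to the sequence
$0\to\Mm\to\Mm_g\to\Mm_g/\Mm\to0$. It shows that $\Mm_s$ embeds into
$(\Mm_s)_g$ for general $s$, which is (a).

For (b), let $K$ be the fraction field of $B$, and let $\Omega$ be the perfect
closure of $K$. For $0\neq b\in B$ let $B(b)\subseteq\Omega$ be the perfect
closure of $B_b$. Then $\Omega$ is the directed union of the perfect rings
$B(b)$, so that
\[
   \Mm_\Omega=\varinjlim_b\Mm_{B(b)}.
\]
All maps in this system commute with $F$ and with $C$.

By Lemma~\ref{lem.min}(1) and Lemma~\ref{lem.insep}, $\Mm_\Omega$ satisfies
(b). Choose $M\subseteq\Mm_\Omega$ and $e$ as in Proposition~\ref{prop.crit},
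and let $m_1,\dots,m_l$ span $M$ over $\Omega[x]$. Let $u_1,\dots,u_t$ span an
$R$--submodule that generates $\Mm$. Because $M$ satisfies \eqref{eq.cert} and
generates $\Mm_\Omega$, we have identities
\begin{equation}\label{eq.ident}
   m_i=\sum_{j=1}^e\sum_{h=1}^lC^j(g\,a_{ijh}\,m_h),\qquad
   u_i=\sum_{j=0}^{e'}\sum_{h=1}^la'_{ijh}\,F^j(m_h)
\end{equation}
for some $e'$ and some $a_{ijh},a'_{ijh}\in\Omega[x]$. These are finitely many
identities among finitely many elements. So for a suitable $b$ the
coefficients lie in $B(b)[x]$, and the $m_i$ lift to elements of $\Mm_{B(b)}$
for which \eqref{eq.ident} holds.

Let $s$ be a closed point of $\Spec B_b$. Since $k$ is perfect, the
corresponding map $B_b\to k$ extends to $B(b)\to k$. The induced map
$\Mm_{B(b)}\to\Mm_s$ commutes with $F$ and with $C$, so \eqref{eq.ident} holds
in $\Mm_s$. Let $\overline M\subseteq\Mm_s$ be the $k[x]$--span of the images
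of the $m_i$. The second group of identities shows that $\overline M$
generates $\Mm_s$. The first shows that it satisfies \eqref{eq.cert}. By
Proposition~\ref{prop.crit}, $\Mm_s$ satisfies (b).
\end{proof}

\subsection{General fibers}

\begin{theorem}\label{thm.fibers}
Let $X$ be a scheme of finite type over $k$, and let $X\to S$ be a morphism to
a variety. Then $\Sigma(X_s)=\Sigma(X)\cap X_s$ for general $s\in S$.
\end{theorem}

\begin{proof}
We may assume that $S=\Spec B$ is smooth and affine. We keep the notation $K$,
$\Omega$ and $B(b)$ of the last proof.

First we reduce to the case that $X$ has pure dimension. For a fixed
irreducible closed subset $Z\subseteq X$ and general $s$, all components of
$Z_s$ have dimension $\dim Z-\dim S$. Apply this to the components of $X$ and
to the components of their pairwise intersections. It follows that, for
general $s$ and each component $Z$ of $X$, every component of $Z_s$ is a
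component of $X_s$. Let $W$ be the closed set where components of $X$ of
different dimensions meet. At a point of $W\cap X_s$, neither $X$ nor $X_s$ is
equidimensional, so neither is $F$--nilpotent. We may therefore remove $W$.

The claim can be checked on a finite open cover. So we may now assume that
$X=\Spec R/I$ has pure codimension $c$ in $\Spec R$, where $R=B[x]$.

Next we choose an element $g$ that serves for $X$ and for its fibers at once.
The scheme $(X_\Omega)_{\red}$ is generically smooth over $\Omega$, and
$X_\Omega\to X_K$ is a homeomorphism. Hence there is a dense open set
$U\subseteq X$ such that $U_{\red}$ is smooth over $k$ and $(U_\Omega)_{\red}$
is smooth over $\Omega$. For a suitable $b$, the latter spreads out to a closed
subscheme of $U_{B(b)}$ which is smooth over $B(b)$ and is defined by a
nilpotent ideal. Therefore $(U_s)_{\red}$ is smooth for general $s$. By prime
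avoidance, choose $g\in R$ that vanishes on $X\setminus U$ but on no component
of $X$.

For general $s$, the fiber $X_s$ is empty or has pure codimension $c$ in
$\Spec R_s$, and the zero set of $g$ in $X_s$ has codimension greater than
$c$. So Proposition~\ref{prop.locus} applies, with this $g$, both to $X$ and
to $X_s$.

Let $\Ll\subseteq H^c_I(R)$ be the intersection homology module of $X$, and let
$s$ be general. By Lemma~\ref{lem.flat}, $\Ll_s$ is a unit submodule of
$H^c_{IR_s}(R_s)$, with quotient $(H^c_I(R)/\Ll)_s$. This quotient vanishes
after inverting $g$. By Theorem~\ref{thm.gbc}, $\Ll_s$ is minimal along $g$.
The uniqueness in Proposition~\ref{prop.locus} shows that $\Ll_s$ is the
intersection homology module of $X_s$. Thus \eqref{eq.locus} for $X_s$ reads
\[
   \Sigma(X_s)=\Supp\bigl(H^c_I(R)/\Ll\bigr)_s\ \cup\
   \bigcup_{j\neq c}\Supp H^j_I(R)_s .
\]
By Lemma~\ref{lem.flat}(2) and \eqref{eq.locus} for $X$, the right side equals
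$\Sigma(X)\cap X_s$.
\end{proof}

In particular, the general fiber of any morphism from a smooth or
$F$--rational variety is $F$--nilpotent.

\begin{cor}\label{cor.constr}
Let $X\to S$ be a morphism of schemes of finite type over $k$. There is a
constructible set $\Gamma\subseteq X$ with $\Gamma\cap X_s=\Sigma(X_s)$ for
every closed point $s\in S$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm.fibers} and noetherian induction, $S$ is a finite disjoint
union of locally closed subvarieties $S_i$ such that
$\Sigma(X_s)=\Sigma(X\times_SS_i)\cap X_s$ for all closed points $s\in S_i$.
Let $\Gamma$ be the union of the sets $\Sigma(X\times_SS_i)$.
\end{proof}

\begin{remk}
The set of $s$ for which $X_s$ is $F$--nilpotent is in general neither open
nor closed. The cone over a smooth plane cubic is $F$--nilpotent exactly when
the cubic is supersingular. In the family $xy=s$, the fiber is $F$--nilpotent
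exactly when $s\neq0$. So, unlike for $F$--rationality, a good special fiber
says nothing about the general one.
\end{remk}

\subsection{Linear sections}

\begin{theorem}\label{thm.bertini}
Let $X$ be a scheme of finite type over $k$, let $\varphi\colon X\to\PP^r$ be
a morphism, and let $0\leq j\leq r$. For a general linear subspace
$\Lambda\subseteq\PP^r$ of codimension $j$,
\[
   \Sigma(\varphi^{-1}\Lambda)=\Sigma(X)\cap\varphi^{-1}\Lambda .
\]
\end{theorem}

\begin{proof}
We first note that $\Sigma(Y\times\Aff^m)=\Sigma(Y)\times\Aff^m$ for every $Y$
of finite type over $k$. Indeed, by Theorem~\ref{thm.fibers} these two closed
sets agree over a general point of $\Aff^m$, and both are invariant under
translations of $\Aff^m$.

Let $\GG$ be the Grassmannian of linear subspaces of codimension $j$, and let
$X'\subseteq X\times\GG$ be the incidence scheme defined by
$\varphi(x)\in\Lambda$. The projection $X'\to X$ is a Zariski locally trivial
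bundle. Its fiber is a Grassmannian, which is covered by affine spaces. Hence
$\Sigma(X')$ is the preimage of $\Sigma(X)$. The fiber of $X'\to\GG$ over
$\Lambda$ is $\varphi^{-1}\Lambda$. Now apply Theorem~\ref{thm.fibers} to
$X'\to\GG$.
\end{proof}

This locates precisely the failure of Bertini's theorem for $F$--rationality.

\begin{cor}
Let $X$ be an $F$--rational variety, $\varphi\colon X\to\PP^r$ a morphism, and
$H$ a general hyperplane. Then $\varphi^{-1}H$ is $F$--nilpotent, and its
$F$--rational locus equals its $F$--injective locus.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm.bertini} with the fact that a local ring is
$F$--rational if and only if it is $F$--nilpotent and $F$--injective.
\end{proof}

If moreover $X$ is $F$--pure and $\varphi$ is an embedding, then $X\cap H$ is
$F$--pure by \cite{SZ}, hence $F$--injective. So we recover the theorem of
\cite{DPS}.

Because Theorem~\ref{thm.bertini} is an equality of loci, it also controls
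special hyperplanes. For smooth $X$, the points of tangency of hyperplanes are
parametrized by the conormal variety, which has dimension $r-1$. The same
bound holds in our setting.

\begin{theorem}\label{thm.dim}
Let $X\subseteq\PP^r$ be a locally closed $F$--nilpotent subscheme. Then the
constructible set
\[
   \Gamma=\{(x,H)\mid x\in\Sigma(X\cap H)\}\subseteq X\times\check\PP^r
\]
has dimension at most $r-1$.
\end{theorem}

\begin{proof}
Here $\Gamma$ is the set given by Corollary~\ref{cor.constr} for the universal
hyperplane section. Suppose that $\dim\Gamma\geq r$. Then there is an
irreducible locally closed set $T\subseteq\check\PP^r$, of some codimension
$j$, such that $\dim\Sigma(X\cap H)\geq j$ for all $H\in T$. In particular
$j\leq r-1$.

By Theorem~\ref{thm.bertini}, there is a dense open set $\GG^\circ$ of linear
subspaces $\Lambda$ of codimension $j+1$ for which $X\cap\Lambda$ is
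$F$--nilpotent. The hyperplanes containing a given $\Lambda$ form a linear
subspace of $\check\PP^r$ of dimension $j$, and a general such subspace meets
$T$. So some member of $\GG^\circ$ lies in some $H\in T$. Fix this $H$. Since
$\GG^\circ$ is open, a general linear subspace $\Lambda\subseteq H$ of
codimension $j$ in $H$ belongs to $\GG^\circ$.

On the other hand, Theorem~\ref{thm.bertini} applied to $X\cap H\subseteq H$
gives
\[
   \Sigma(X\cap\Lambda)=\Sigma(X\cap H)\cap\Lambda
\]
for general such $\Lambda$. The right side is nonempty because
$\dim\Sigma(X\cap H)\geq j$. This is a contradiction.
\end{proof}

The bound is attained. Every tangent plane of a smooth quadric in $\PP^3$ cuts
it in two lines, whose union is not $F$--nilpotent at the point of tangency.

\subsection{Simple modules}

\begin{theorem}\label{thm.simple}
Let $R=k[x_1,\dots,x_n]$, and let $\Mm$ be a simple finitely generated unit
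$R[F]$--module with $\dim\Supp\Mm\geq2$. For a general affine hyperplane
$H=\Spec R/(\ell)$, the unit module $\Mm/\ell\Mm$ on $H$ is simple.
\end{theorem}

\begin{proof}
We use two standard equivalences; see \cite{EK} and
\cite[Proposition 4.1.1]{Kat}. The first is Kashiwara's equivalence. It
identifies unit modules on a smooth closed subvariety $U$ of a smooth variety
with unit modules on the ambient variety that are supported on $U$, and it
commutes with restriction to a smooth subvariety transversal to $U$. The
second identifies $\Oo_U$--coherent unit modules with representations of
$\pi_1(U)$ on finite-dimensional $\FF_p$--vector spaces, compatibly with
pullback. Recall also that a finitely generated unit module on $U$ is
$\Oo_U$--coherent on a dense open set.

The support $Z$ of $\Mm$ is irreducible, since the sections of $\Mm$ supported
on a component of $Z$ form a nonzero unit submodule. Choose $g\in R$ such that
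$U=Z\cap\Spec R_g$ is nonempty and smooth, and such that $\Mm_g$ corresponds
to an $\Oo_U$--coherent unit module $\Ee$. As $\Mm$ is simple and
$\Mm_g\neq0$, the module $\Mm$ is minimal along $g$ and $\Mm_g$ is simple. So
$\Ee$ comes from an irreducible representation of the group of a connected
finite \'etale Galois cover $U'\to U$.

A general $H$ is transversal to $U$. Since $\dim U\geq2$, its preimage in $U'$
is irreducible by \cite[Th\'eor\`eme 6.3]{Jou}. Hence the representation stays
irreducible on $U\cap H$, and $(\Mm/\ell\Mm)_g$ is simple. By
Lemma~\ref{lem.min}(3), it remains to show that $\Mm/\ell\Mm$ is minimal along
$g$.

Let $R'=R[t_1,\dots,t_{n-1}]$ and $\Mm'=R'\otimes_R\Mm$. Then $\Mm'$ satisfies
(a). Let $C'$ be its Cartier operator for the variables
$x_1,\dots,x_n,t_1,\dots,t_{n-1}$. For $m\in\Mm$ we have
\[
   (C')^j\bigl((t_1\cdots t_{n-1})^{p^j-1}m\bigr)=C^j(m).
\]
So if $M\subseteq\Mm$ satisfies \eqref{eq.cert}, then so does
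$R'M\subseteq\Mm'$. By Proposition~\ref{prop.crit}, $\Mm'$ satisfies (b).

Now put $t_0=x_n-\sum_{i=1}^{n-1}t_ix_i$ and $B=k[t_0,\dots,t_{n-1}]$, so that
$R'=B[x_1,\dots,x_{n-1}]$. The closed fibers of $\Mm'$ over $\Spec B$ are the
restrictions of $\Mm$ to the hyperplanes $x_n=t_0+\sum t_ix_i$. These form a
dense open set of hyperplanes, and Theorem~\ref{thm.gbc} finishes the proof.
\end{proof}

\subsection{Comparison with families over $\ZZ$}
Corollary~\ref{cor.constr} has no analog when the characteristic varies. The
cone $x^3+y^3+z^3=0$ is $F$--nilpotent for $p\equiv2\pmod3$ and is not for
$p\equiv1\pmod3$. Srinivas and Takagi \cite{ST} conjectured a Hodge-theoretic
description of the isolated complex singularities that are $F$--nilpotent for
almost all $p$; see \cite{DW} for the non-isolated case. They related it to
the first of the two statements below. The second is the weak ordinarity
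conjecture of Musta\c{t}\u{a} and Srinivas \cite{MS}.

In both, $V$ is a smooth connected projective complex variety of dimension
$n$, with a model over a finitely generated subring $A\subseteq\CC$. Neither
statement depends on the choice of the model.
\begin{enumerate}
\item[(N)] If $H^n(V,\Oo_V)\neq0$, then Frobenius is not nilpotent on
$H^n(V_s,\Oo_{V_s})$ for a dense set of closed points $s\in\Spec A$.
\item[(W)] Frobenius is bijective on $H^n(V_s,\Oo_{V_s})$ for a dense set of
closed points $s\in\Spec A$.
\end{enumerate}
We prove neither of them. We only point out that the first, although it looks
weaker, is as strong as the second.

\begin{prop}
\textup{(N)} holds for all $V$ if and only if \textup{(W)} holds for all $V$.
\end{prop}

\begin{proof}
Clearly (W) implies (N). Assume (N) for all varieties, and let $V$ be given.
By the K\"unneth formula, (W) for the product of $V$ with an elliptic curve
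implies (W) for $V$. So we may assume that $n$ is odd. We may also assume that
$h=\dim H^n(V,\Oo_V)$ is positive.

Let $Y$ be a projective resolution of the symmetric power
$V^h/\mathfrak{S}_h$. Quotient singularities are rational and $n$ is odd, so
\[
   H^{nh}(Y,\Oo_Y)\cong H^{nh}(V^h,\Oo_{V^h})^{\mathfrak{S}_h}
   \cong{\textstyle\bigwedge^h}H^n(V,\Oo_V)\neq0 .
\]
These isomorphisms are induced by pullbacks and cup products. After enlarging
$A$ and inverting $h!$, they therefore hold on all closed fibers, compatibly
with Frobenius. A $p$--linear endomorphism of a finite-dimensional vector
space over a finite field is bijective as soon as its top exterior power is
nonzero. Hence (N) for $Y$ gives (W) for $V$.
\end{proof}

\end{document}
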